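# The envelope of societies and the strong law of large numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a resource dependent branching process, a policy decides which children share the resources produced by their parents' generation. The envelopment theorem of Bruss and Duerinckx says that the fate of a large population, under any policy, lies between its fates under the strongest-first and the weakest-first policies. We give a short proof. The individuals of all generations are written in a single list, and the strong law of large numbers for this list forces geometric growth by a two-line induction. No concentration inequality and no limit theorem for order statistics is invoked. The proof needs only finite means, where the original needs bounded variables.

## 1. Introduction

How far can a population change its fate by changing the order in which it serves its members? Is there a best order, and a worst one? Bruss and Duerinckx (2015), cited below as [BD], answered these questions with their envelopment theorem [BD, Theorem 4.13].

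Serving the smallest claims first is best, path by path. Serving the largest first is worst, but only in the long run and with high probability. Under that policy a larger population may submit more large claims and so leave fewer survivors. This lack of monotonicity is the difficulty in the theorem.

### 1.1. Objective

We derive the whole theorem from two observations.

First, the strongest-first policy pays all claims above a given level exactly when their sum fits in the budget. This compares two sums of i.i.d. terms, so order statistics can be avoided.

Second, while a population grows geometrically, its latest generation makes up at least a fixed fraction of all who have ever lived. The strong law for the list of all individuals then applies to that generation and shows that the growth continues. No error probabilities have to be summed over generations.

### 1.2. History of results

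The proof in [BD] uses the limit theorems of Bruss and Robertson (1991), exponential estimates of Coffman, Flatto and Weber (1987), Hoeffding's inequality and a unimodality lemma. These feed a chain of four results on growth rates [BD, 6.5–6.8]. All variables are assumed bounded, and a way to relax this is reduced to an open monotonicity question [BD, Section 6.8.1].

Jacquemain (2017) restated the theorem in terms of Lorenz curves, and Bruss (2018) applied it to immigration. We know of no other proof.

### 1.3. Related work

Comparing the paid claims with those on one side of a fixed level is the idea behind the Bruss–Robertson inequality; see Steele (2016) and Bruss (2021). The latter also explains the asymptotics of the weakest-first count through the strong law. Listing a population generation by generation is the classical random walk representation of a Galton–Watson process; see Dwass (1969).

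Inequality (1), Proposition 4.1, the division into two cases, and the plan of proving extinction by bounding the mean all come from [BD]. We prove each of them here. What we add is the combination of the level comparison with the single list, which replaces the estimates of [BD].

## 2. The model

### 2.1. Reproduction, resources and claims

Let $(D_n^k)$, $(R_n^k)$ and $(X_n^k)$, for $n\ge0$ and $k\ge1$, be three independent arrays, each of i.i.d. nonnegative variables. They represent numbers of children, resource productions and claims, and their means are $m$, $r$ and $\mu$. The variables with lower index $n$ form *row* $n$.

If generation $n$ has $j$ members, its number of children and its budget are

$$D_n(j)=\sum_{k\le j}D_n^k,\qquad R_n(j)=\sum_{k\le j}R_n^k .$$

The children submit the claims $X_n^1,\dots,X_n^{D_n(j)}$.

### 2.2. Resource dependent branching processes

A *policy* assigns, measurably, an order of priority to each finite string of claims. Claims are paid from the budget in this order, stopping at the first that cannot be paid in full. The children who have been paid form the next generation.

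The generation sizes $\Gamma_n=\Gamma_n(L)$, with $\Gamma_0=L\ge1$, form a *resource dependent branching process* (RDBP). We write $q_\Gamma=\mathrm P[\Gamma_n(1)\to0]$.

### 2.3. Regularity assumptions

We assume that $1<m<\infty$, $r<\infty$ and $0<\mu<\infty$, that the distribution function $F$ of the claims is continuous, and that $p_0:=\mathrm P[D_n^k=0]>0$.

The further assumptions (iii)–(v) of [BD, Section 2.7] are not made. They require reachability of large states, finite variances and boundedness.

## 3. Particular policies

### 3.1. Weakest-first and strongest-first policies

Suppose generation $n$ has $j$ members. Let $N_n(j)$ be the number of claims paid in increasing order, and $M_n(j)$ the number paid in decreasing order. The *weakest-first* and *strongest-first* processes are given by

$$W_{n+1}=N_n(W_n),\qquad S_{n+1}=M_n(S_n).$$

The sum of any $k$ claims lies between the sum of the $k$ smallest and the sum of the $k$ largest. Hence every RDBP satisfies

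$$M_n(\Gamma_n)\le\Gamma_{n+1}\le N_n(\Gamma_n)\le D_n(\Gamma_n).\tag{1}$$

### 3.2. Policies in between

Let $(\mathcal F_n)$ be a filtration such that row $n$ is $\mathcal F_{n+1}$-measurable and independent of $\mathcal F_n$. We call *society* any adapted integer-valued process that starts from some $L\ge1$ and satisfies (1).

Every RDBP is a society. This includes the multi-parameter policies of [BD, Section 2.8], for which the additional parameters of generation $n$ are put in $\mathcal F_{n+1}$.

A society can be *restarted*: conditionally on an event of $\mathcal F_n$ on which $\Gamma_n=j\ge1$, the process $(\Gamma_{n+k})_{k\ge0}$ is a society started from $j$.

### 3.3. The two growth rates

Since $F$ is continuous, we can choose $\theta,\tau\in[0,\infty]$ with

$$m\int_\theta^\infty x\,\mathrm dF(x)=m\int_0^\tau x\,\mathrm dF(x)=\min(r,m\mu).$$

The numbers

$$\alpha=m(1-F(\theta)),\qquad \beta=mF(\tau)$$

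do not depend on this choice. If $r>m\mu$, then $\alpha=\beta=m>1$. The hypothesis of [BD, Theorem 4.13] is therefore exactly $\alpha\ne1$.

## 4. Main results

All processes are defined on the same arrays. The proofs are in Section 6.

### 4.1. Preliminaries

**Proposition 4.1.** *Every society tends a.s. to $0$ or to $\infty$, and $\Gamma_n(L)\le W_n(L)$ for all $n$.*

### 4.2. Extinction and survival

**Theorem 4.2.**

(a) *If $\alpha<1$, then $S_n(L)\to0$ a.s. for every $L$.*

(b) *Let $1<a<\alpha$. There is a nonincreasing sequence $\varepsilon(L)\to0$, depending only on $a$ and the laws of the arrays, such that every society started from $L$ satisfies*

$$\mathrm P[\Gamma_{n+1}\ge a\Gamma_n\text{ for all }n]\ge1-\varepsilon(L).$$

### 4.3. Envelopment theorem

**Theorem 4.3 (Bruss and Duerinckx, for bounded variables).** *Assume $\alpha\neq1$. Then, uniformly over all societies $\Gamma$,*

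$$\mathrm P\Big[\lim_n S_n(L)\le\lim_n\Gamma_n(L)\le\lim_n W_n(L)\Big]\longrightarrow1\qquad\text{as }L\to\infty.$$

*Moreover, $q_W=1\Rightarrow q_\Gamma=1\Rightarrow q_S=1$.*

### 4.4. Complements

The following is not needed for Theorem 4.3, but comes from the same argument.

**Corollary 4.4.**

(a) *Theorem 4.2 remains true with $\beta$ in place of $\alpha$ and $W$ in place of both $S$ and $\Gamma$.*

(b) *If $\alpha>1$, every society satisfies, a.s. on survival,*

$$\alpha\le\liminf_n\frac{\Gamma_{n+1}}{\Gamma_n}\le\limsup_n\frac{\Gamma_{n+1}}{\Gamma_n}\le\beta,$$

*and $S_{n+1}/S_n\to\alpha$ a.s. on survival of $S$. If $\beta>1$, then $W_{n+1}/W_n\to\beta$ a.s. on survival of $W$.*

**Remark 4.5.** Under the reachability assumption of [BD], restarting at a large state gives $q_S<1$ if $\alpha>1$, and $q_W<1$ if $\beta>1$. This recovers the criteria of [BD, Theorems 4.4 and 4.7].

The bounds in (b) are stated in [BD, Proposition 4.12] with no condition on $\alpha$. That proposition is separate from [BD, Theorem 4.13] and is not used in its proof. We make no claim about it when $\alpha\le1$.

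## 5. Example

Let the claims be exponential with mean $\mu$, a case outside the strongest-first results of [BD]. The level $u=\mu\log m$ satisfies

$$m(1-F(u))=1,\qquad m\int_u^\infty x\,\mathrm dF(x)=\mu(1+\log m).$$

So if $r>\mu(1+\log m)$, a large population survives with high probability under every policy. If $r<\mu(1+\log m)$, the strongest-first population dies out.

## 6. Proofs

We use three standard results: the strong law of large numbers for integrable i.i.d. variables, Fatou's lemma, and Lévy's zero–one law. The last says that $\mathrm P[A\mid\mathcal F_n]\to\mathbf 1_A$ a.s. for every $A\in\sigma(\bigcup_n\mathcal F_n)$.

### 6.1. Preliminary results

*Proof of Proposition 4.1.* Let $A$ be the event of extinction. By (1), the state $0$ is absorbing and $\mathrm P[A\mid\mathcal F_n]\ge p_0^{\Gamma_n}$. By Lévy's law the left side tends to $0$ a.s. outside $A$, so $\Gamma_n\to\infty$ there.

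Next, $N_n(j)$ is the largest number of claims that the budget can pay together, so it is nondecreasing in $j$. Thus $\Gamma_n\le W_n$ implies $\Gamma_{n+1}\le N_n(\Gamma_n)\le N_n(W_n)=W_{n+1}$. ∎

### 6.2. Families and blocks

The $k$th *family* of row $n$ consists of the production $R_n^k$ and the $D_n^k$ claims $X_n^i$ with $D_n(k-1)<i\le D_n(k)$. Given the numbers of children, different families use disjoint parts of an i.i.d. sequence of claims. The families of a row are therefore i.i.d.

Let $\xi_1,\xi_2,\dots$ be any i.i.d. sequence of families. For a *block* $I=\{i+1,\dots,j\}$, with $0\le i<j$, pool the families indexed by $I$. Write $D(I)$ for their number of claims, $R(I)$ for their budget, and $M(I)$, $N(I)$ for the two extreme counts. Fix $a>1$ and call $I$ *long* if $j\ge ai$.

**Lemma 6.1.** *Almost surely, $M(I)/|I|\to\alpha$ and $N(I)/|I|\to\beta$ as $j\to\infty$, uniformly over the long blocks ending at $j$.*

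*Proof.* All limits below are almost sure and uniform in this sense. If $g$ is an integrable function of a family, the strong law gives

$$\max_{i\le j}\Big|\sum_{k\le i}\big(g(\xi_k)-\mathrm Eg\big)\Big|=o(j).$$

A long block has $|I|\ge(1-1/a)j$, so the average of $g$ over $I$ tends to $\mathrm Eg$.

For $u\ge0$, let $K(I)$ be the number of claims in $I$ that exceed $u$, and let $T(I)$ be their sum. By the above, $D(I)/|I|\to m$, $R(I)/|I|\to r$, and

$$\frac{K(I)}{|I|}\to\kappa(u):=m(1-F(u)),\qquad \frac{T(I)}{|I|}\to\sigma(u):=m\int_u^\infty x\,\mathrm dF(x).$$

The strongest-first policy pays these claims before all others, so

$$M(I)\ge K(I)\iff T(I)\le R(I).\tag{2}$$

If $\kappa(u)<\alpha=\kappa(\theta)$, then $F$ puts mass on $(\theta,u]$, so $\sigma(u)<\sigma(\theta)\le r$. By (2), $\liminf M(I)/|I|\ge\kappa(u)$.

If $\kappa(u)>\alpha$, then likewise $\sigma(u)>\min(r,m\mu)$. Since $\sigma(u)\le m\mu$, this means $\sigma(u)>r$. By (2), $\limsup M(I)/|I|\le\kappa(u)$.

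As $\kappa$ takes every value in $(0,m)$, we may let $\kappa(u)$ tend to $\alpha$ along a sequence from each side. When $\alpha$ is $0$ or $m$, the missing bound follows from $0\le M(I)\le D(I)$.

For $N$, repeat the argument with the claims not exceeding $u$, and with $\tau$ in place of $\theta$. ∎

**Lemma 6.2.** *Let $J_n\ge1$ be $\mathcal F_n$-measurable integers. List the first $J_0$ families of row $0$, then the first $J_1$ families of row $1$, and so on. This list is an i.i.d. sequence of families.*

*Proof.* Let $\eta^n$ be the sequence that follows this rule for the rows before $n$ and then runs through all of row $n$. Given $\mathcal F_n$ and the first $J_n$ families of row $n$, the rest of row $n$ is an i.i.d. sequence of families, and so is row $n+1$. Hence $\eta^{n+1}$ has the law of $\eta^n$, and by induction that of $\eta^0$. The list agrees with $\eta^n$ in its first $n$ terms, so it has this law too. ∎

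### 6.3. Extinction

*Proof of Theorem 4.2(a).* The blocks $\{1,\dots,j\}$ are long, so $M_0(j)/j\to\alpha$ a.s. Fatou's lemma for the nonnegative variables $(D_0(j)-M_0(j))/j$ gives

$$\limsup_j\mathrm E M_0(j)/j\le\alpha<1.$$

So there are $c<1$ and $B<\infty$ with $\mathrm EM_0(j)\le cj+B$ for all $j$. Since $S_n$ is independent of row $n$, we get $\mathrm ES_{n+1}\le c\,\mathrm ES_n+B$. Thus $\mathrm ES_n$ is bounded, and Fatou's lemma gives $\mathrm P[S_n\to\infty]=0$. By Proposition 4.1, $S_n\to0$ a.s. ∎

### 6.4. Survival

*Proof of Theorem 4.2(b).* Form the list of Lemma 6.2 with $J_n=\max(\Gamma_n,1)$. Let $\Lambda$ be the least positive integer such that $M(I)\ge a|I|$ for every long block of the list ending at or after $\Lambda$.

Since $a<\alpha$, Lemma 6.1 shows that $\Lambda<\infty$ a.s., so $\varepsilon(L):=\mathrm P[\Lambda>L]$ decreases to $0$. The list is i.i.d., so the law of $\Lambda$ does not depend on the society or on its initial size.

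Put $t_0=0$, $t_{n+1}=t_n+J_n$ and $I_n=\{t_n+1,\dots,t_{n+1}\}$. On the event $\{\Lambda\le L\}$, we show by induction that $\Gamma_n\ge1$ and $I_n$ is long.

This is clear for $n=0$. If it holds for $n$, then $I_n$ consists exactly of the families of generation $n$, and it ends at $t_{n+1}\ge L\ge\Lambda$. Therefore

$$\Gamma_{n+1}\ge M(I_n)\ge a\Gamma_n,$$

$$t_{n+2}=t_{n+1}+\Gamma_{n+1}\ge at_n+a\Gamma_n=at_{n+1}.$$

So $I_{n+1}$ is long and the induction is complete. The first line is the required growth. ∎

### 6.5. Envelopment theorem

*Proof of Theorem 4.3.* By Proposition 4.1, the three limits exist, the second inequality holds a.s., and $q_W=1$ implies $q_\Gamma=1$.

If $\alpha<1$, then $\lim_nS_n(L)=0$ a.s. for every $L$, and nothing remains to be proved.

If $\alpha>1$, fix $a\in(1,\alpha)$. Then $\lim_n\Gamma_n(L)=\infty$ with probability at least $1-\varepsilon(L)$, which gives the first inequality.

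It remains to show, for $\alpha>1$, that $q_S<1$ implies $q_\Gamma<1$. Take $L=1$ and fix $k$ with $\varepsilon(k)<1$. By restarting, it suffices to find $n$ with $\mathrm P[\Gamma_n\ge k]>0$. This is assumed in [BD], but it also follows from $q_S<1$, as we now check.

Since $S_n\to\infty$ with positive probability, there is a path $1=s_0,s_1,\dots,s_n$ with $s_n\ge k$ and $\mathrm P[M_l(s_l)=s_{l+1}]>0$ for all $l<n$. Condition on $\Gamma_l=j\ge s_l$. With positive probability, $M_l(s_l)=s_{l+1}$ and the other $j-s_l$ members are childless. These members add resources but no claims, so $\Gamma_{l+1}\ge M_l(j)\ge s_{l+1}$. By induction, $\mathrm P[\Gamma_n\ge s_n]>0$. ∎

### 6.6. Complements

*Proof of Corollary 4.4.* For (a), replace $M$ by $N$ in Sections 6.3 and 6.4.

For (b), let $G$ be the event that $\Gamma_n\to\infty$, $M_n(\Gamma_n)/\Gamma_n\to\alpha$ and $N_n(\Gamma_n)/\Gamma_n\to\beta$. In Section 6.4, all the blocks $I_n$ are long on $\{\Lambda\le L\}$, so Lemma 6.1 gives $\mathrm P[G]\ge1-\varepsilon(L)$.

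Restarting gives $\mathrm P[G\mid\mathcal F_n]\ge1-\varepsilon(\Gamma_n)$ on $\{\Gamma_n\ge1\}$. On survival the right side tends to $1$, so $G$ holds a.s. there by Lévy's law. The bounds now follow from (1), and the limit for $S$ from $S_{n+1}=M_n(S_n)$. For $W$ with $\beta>1$, argue in the same way from (a). ∎

## 7. Conclusions

The proof never compares the strongest-first counts of two large generations, which is why their lack of monotonicity causes no trouble. It asks only that every long block of one i.i.d. list behave typically from some point on, and finite means are enough for that.

A policy enters only through (1). The envelope therefore also holds for societies that randomize their policy or revise it in the light of their history. The critical case $\alpha=1$ is excluded here, as it is in [BD].

## References

Bruss, F. T. (2018). Equilibrium equations for human populations with immigration. arXiv:1805.01395.

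Bruss, F. T. (2021). The BRS-inequality and its applications. *Probab. Surv.* **18** 44–76.

[BD] Bruss, F. T. and Duerinckx, M. (2015). Resource dependent branching processes and the envelope of societies. *Ann. Appl. Probab.* **25** 324–372. arXiv:1212.0693.

Bruss, F. T. and Robertson, J. B. (1991). "Wald's lemma" for sums of order statistics of i.i.d. random variables. *Adv. in Appl. Probab.* **23** 612–623.

Coffman, E. G., Jr., Flatto, L. and Weber, R. R. (1987). Optimal selection of stochastic intervals under a sum constraint. *Adv. in Appl. Probab.* **19** 454–473.

Dwass, M. (1969). The total progeny in a branching process and a related random walk. *J. Appl. Probab.* **6** 682–686.

Jacquemain, A. (2017). Lorenz curves interpretations of the Bruss–Duerinckx theorem for resource dependent branching processes. arXiv:1708.01085.

Steele, J. M. (2016). The Bruss–Robertson inequality: elaborations, extensions, and applications. *Math. Appl. (Warsaw)* **44** 3–16. arXiv:1510.00843.
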